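\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\sA}{\mathscr A}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sX}{\mathscr X}

\title{A short proof of Vojta's harder implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vojta showed in 1998 that his conjecture for algebraic points of bounded
degree implies its own strengthening with truncated counting functions, a
higher-dimensional form of the $abc$ conjecture. This note gives a simpler
proof in the same generality. It uses a tower of double covers, obtained by
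repeatedly taking square roots of arbitrary local equations for the divisor.
No projectivity, general position, or control of the branch locus is needed,
because the unwanted ramification cancels.
\end{abstract}

\maketitle

This note gives a short proof of the main theorem of Vojta's paper \cite{V2}:
the height inequality conjectured for algebraic points of bounded degree
implies the same inequality with a truncated counting function. We prove the
theorem as stated there, for every smooth complete variety $X$ and every
normal crossings divisor $D$, over a number field or a function field of
characteristic $0$.

The proof in \cite{V2} lifts points to a cover that is highly ramified over
$D$ and unramified elsewhere. Such a cover need not exist, so the data must
first be modified. One makes $X$ projective by Chow's lemma, enlarges $D$ to a
very ample divisor, and adds $\dim X$ further divisors by Bertini's theorem.
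One then resolves the singularities of several Kummer covers and of their
compositum, preserving normal crossings and the branch locus. The recent
treatment by Grieve \cite[\S3]{G} follows the same steps.

Here $X$ and $D$ are left as they are, and the cover may ramify anywhere. The
extra ramification adds at least as much to the height relative to the
canonical sheaf as it adds to the discriminant, so it does no harm. For a
tower of double covers this is elementary, since the ramification index at
each stage is $1$ or $2$. Resolution of singularities is needed only to
supply smooth models, with no condition on any divisor.

Section 1 fixes notation and lists the standard facts that we use.
Section 2 recalls the two conjectures. Section 3 contains the proof, together
with the sources of its ideas.

\section{Notation}

We mostly follow \cite{V2}. Let $k$ be a number field, or the function field
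of a smooth projective curve over a field of constants $k_0$ of
characteristic $0$. Let $S$ be a finite set of places of $k$ that includes all
archimedean ones. The remaining places are the closed points of a Dedekind
scheme $C_S$. Constants implied by $O(1)$ never depend on the algebraic point
under consideration.

Let $w$ be a non-archimedean place of a finite extension $E$ of $k$, with
valuation ring $\sO_w$ and residue field $K(w)$. Put $\mu(w)=\log\#K(w)$ in
the number field case and $\mu(w)=[K(w):k_0]$ in the function field case. We
write $w\nmid S$ if $w$ lies over no place in $S$. When $E'/E$ is a finite
extension and $w'$ is a place of $E'$, the place of $E$ below it is denoted
$w$ and the ramification index is denoted $e_{w'/w}$. Then
\begin{equation}\label{degree}
 \sum_{w'\mid w}e_{w'/w}\,\mu(w')=[E':E]\,\mu(w).
\end{equation}

The \textbf{logarithmic discriminant} of $E$ is
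$d_k(E)=[E:k]^{-1}\sum_w\delta_w(E/k)\mu(w)$, where $\delta_w$ is the exponent
of the different at $w$. The different is multiplicative in towers and
satisfies the Dedekind--Hensel bound
$\delta_{w'}(E'/E)\le e_{w'/w}-1+\ord_{w'}(e_{w'/w})$; see
\cite[Ch.~III, \S\S4, 6]{S}. Hence, if $[E':E]\le m$ and $S$ contains the
places dividing $m!$, then
\begin{equation}\label{dedekind}
 d_k(E')-d_k(E)\le\frac1{[E':k]}\sum_{w'\nmid S}(e_{w'/w}-1)\,\mu(w')
 +O_{m,S}(1).
\end{equation}
(By \eqref{degree}, the places over a non-archimedean $v\in S$ contribute at
most $(1+\ord_v m!)\mu(v)$.) For an algebraic point $P$, put
$d_k(P)=d_k(k(P))$.

As in \cite{V2}, a \textbf{variety} is a separated integral $k$-scheme of
finite type; it need not be geometrically integral. A \textbf{model} of a
complete variety $X$ is an integral scheme $\sX$, proper and flat over $C_S$,
with generic fiber $X$. After $S$ is enlarged, any finite collection of
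complete varieties, morphisms, effective Cartier divisors, and identities among
them extends to models. Any two such extensions agree after a further
enlargement. We use the same letter for a divisor and for its extension.

Let $D$ be an effective Cartier divisor on $\sX$, and let
$P\in X(\bar k)\setminus\Supp D$. For each place $w\nmid S$ of $k(P)$, the
point extends to a morphism $\Spec\sO_w\to\sX$. Let $n_w(D,P)\ge0$ be the
multiplicity of the pull-back of $D$. It is additive in $D$, and if
$\pi\colon\sX'\to\sX$ is a dominant morphism of models with $\pi(P')=P$, then
\begin{equation}\label{pullback}
 n_{w'}(\pi^*D,P')=e_{w'/w}\,n_w(D,P).
\end{equation}
The \textbf{counting function} and the \textbf{truncated counting function}
are
\begin{align*}
 N(D,P)&=\frac1{[k(P):k]}\sum_{w\nmid S}n_w(D,P)\,\mu(w),\\
 N^{(1)}(D,P)&=\frac1{[k(P):k]}\sum_{w\nmid S}\min\{1,n_w(D,P)\}\,\mu(w).
\end{align*}
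The places over a given place $v$ of $k$ contribute at most $\mu(v)$ to
$N^{(1)}(D,P)$. So, up to $O(1)$, this function depends neither on $S$ nor on
the model.

We write $h_{\sL}$ for a Weil height attached to a line sheaf $\sL$,
normalized relative to $k$, and $h_D$ for $h_{\sO(D)}$. Up to $O(1)$, heights
are additive and functorial. For effective $D$, the \textbf{proximity function}
$m(D,P)=h_D(P)-N(D,P)$ is bounded below:
\begin{equation}\label{fmt}
 N(D,P)\le h_D(P)+O(1)\qquad(P\notin\Supp D).
\end{equation}
For these facts see \cite[Ch.~2]{B-G} or \cite[\S3.4]{V1}.

A line sheaf $\sA$ on a complete variety $X$ is \textbf{big} if
$h^0(X,\sA^{\otimes c})\gg c^{\dim X}$ for sufficiently large and divisible
$c$. This property is preserved by pull-back under a surjective generically
finite morphism. If $\sA$ is big and $D$ is effective, then
$\sA^{\otimes c}(-D)$ has a nonzero section for some $c>0$, because
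$h^0(D,\sA^{\otimes c}|_D)=O(c^{\dim X-1})$ (Kodaira's lemma). For this $c$,
\begin{equation}\label{kodaira}
 h_D(P)\le c\,h_{\sA}(P)+O(1)
\end{equation}
for all $P$ outside a proper Zariski-closed subset.

Now let $X$ be smooth of dimension $n$, with canonical line sheaf $\sK_X$. A
divisor on $X$ has \textbf{normal crossings} if at each closed point it is
given by $x_1\dotsm x_s=0$, for suitable formal coordinates $x_1,\dots,x_n$
and some $s\ge0$. Let $\pi\colon X'\to X$ be a dominant generically finite
morphism of smooth varieties. Its \textbf{ramification divisor} $R_\pi$ is the
divisor of zeros of the Jacobian determinant $\pi^*\sK_X\to\sK_{X'}$. Thus
$R_\pi$ is effective, $\pi$ is \'etale away from $\Supp R_\pi$, and
$\sK_{X'}\cong(\pi^*\sK_X)(R_\pi)$. The chain rule gives
$R_{\psi\circ\phi}=R_\phi+\phi^*R_\psi$.

\section{The conjectures}

Both conjectures are due to Vojta, and we keep the numbers they have in
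\cite{V2}. They concern the following data: a smooth complete variety $X$ over
$k$, a normal crossings divisor $D$ and a big line sheaf $\sA$ on $X$, an
integer $r>0$, and a real number $\epsilon>0$.

\begin{conjecture}\label{plain}
For all such data there is a Zariski-closed subset $Z\subsetneq X$ such that
the points $P\in X(\bar k)\setminus Z$ of degree at most $r$ over $k$ satisfy
\[
 h_{\sK_X}(P)+m(D,P)\le d_k(P)+\epsilon\,h_{\sA}(P)+O(1).
\]
\end{conjecture}

Adding $N(D,P)$ to both sides puts this in the form
\begin{equation}\label{counting}
 h_{\sK_X(D)}(P)\le N(D,P)+d_k(P)+\epsilon\,h_{\sA}(P)+O(1).
\end{equation}
The second conjecture asserts that the multiplicities in $N(D,P)$ can be
ignored.

\begin{conjecture}\label{truncated}
For all such data there is a Zariski-closed subset $Z\subsetneq X$ such that
the points $P\in X(\bar k)\setminus Z$ of degree at most $r$ over $k$ satisfy
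\[
 h_{\sK_X(D)}(P)\le N^{(1)}(D,P)+d_k(P)+\epsilon\,h_{\sA}(P)+O(1).
\]
\end{conjecture}

For $k=\mathbb Q$, $X=\mathbb P^1$, $D=[0]+[1]+[\infty]$, and $r=1$, this is
the $abc$ conjecture of Masser and Oesterl\'e. Since $N^{(1)}\le N$,
Conjecture \ref{truncated} implies Conjecture \ref{plain}.

A proof of Conjecture \ref{truncated} over number fields has recently been
announced by OpenAI, as reported in \cite[\S1]{Z-Z}. We have not seen that
manuscript, and nothing below depends on it.

\section{The harder implication}

We now prove the converse, which is \cite[Thm.~3.1]{V2}.

\begin{theorem}\label{main}
Conjecture \ref{plain} implies Conjecture \ref{truncated}. More precisely,
Conjecture \ref{truncated} for $X$ follows from the case $D=0$ of Conjecture
\ref{plain} for varieties over $k$ of the same dimension as $X$.
\end{theorem}

For a large power $q$ of $2$, we construct a cover $\pi\colon X'\to X$ with
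$R_\pi=(1-1/q)\pi^*D+F$, where all that we know about $F$ is that it is
effective. Lifting a point $P$ to a point $P'$ increases its discriminant. The
places where $P$ meets $D$ account for at most $N^{(1)}(D,P)$ of the increase,
and the other places for at most $h_F(P')$. The term $h_F(P')$ also occurs in
$h_{\sK_{X'}}(P')$, so it cancels when Conjecture \ref{plain} is applied on
$X'$.

The use of highly ramified covers comes from Vojta \cite[pp.~71--72]{V1},
\cite{V2}; see also Darmon and Granville \cite{D-G}. That a cover can remove
the divisor is also an old idea; compare \cite[Ch.~5]{V1} and
\cite[\S14.4]{B-G}. Bounding the growth of the discriminant by the
ramification divisor is the content of Vojta's ramified Chevalley--Weil
theorem \cite[Thm.~5.1.6]{V1}, of which Lemma \ref{index} is a special case in
local form. Abramovich and V\'arilly-Alvarado \cite[Prop.~3.2]{A-V} use the
resulting cancellation to extend Conjecture \ref{truncated} to stacks. Zhang
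and Zhang \cite[\S7]{Z-Z}, for another purpose, apply the inequality with
$D=0$ on a root cover, and note that extracting roots makes multiplicities
divisible on exceptional divisors as well. What this note adds is the use of
the cancellation in place of the geometric preparations of \cite{V2}, and the
reduction of the required estimate to degree $2$. None of the results just
mentioned is assumed.

By a \textbf{double cover} we mean a surjective morphism of smooth complete
varieties that induces a quadratic extension of function fields; it need not
be finite. A \textbf{tower} is a composite of finitely many double covers
(possibly none). If $Y$ is a smooth complete variety, then every quadratic
extension of $K(Y)$ comes from a double cover of $Y$. Indeed, one normalizes
$Y$ in the extension and applies Hironaka's theorem \cite{H} that every variety
over $k$ admits a proper birational morphism from a smooth variety.

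The first lemma constructs the cover.

\begin{lemma}\label{cover}
Let $D$ be a normal crossings divisor on a smooth complete variety $X$, and
let $q$ be a power of $2$. Then there are a tower $\pi\colon X'\to X$ and
effective divisors $G$ and $F$ on $X'$ such that
\begin{equation}\label{split}\tag{\ref{cover}.1}
 \pi^*D=qG\qquad\text{and}\qquad R_\pi=(q-1)G+F.
\end{equation}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets $U_i$ on which $D$ has an equation $f_i$.
Adjoin to $K(X)$ a $q$-th root $g_i$ of each $f_i$, one square root at a time.
Each step has degree $1$ or $2$, so the resulting field comes from a tower
$\pi\colon X'\to X$. On $\pi^{-1}(U_i)$ we have $\pi^*D=q\cdot(g_i)$. Hence
$\pi^*D=qG$ for an effective divisor $G$.

It remains to show that $\ord_\Gamma R_\pi\ge(q-1)\ord_\Gamma G$ for each
component $\Gamma$ of $G$. This is the usual computation behind the
logarithmic ramification formula (compare \cite[\S11.4]{I} and
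\cite[Lemma~3.2]{V2}), and it may be done over $\bar k$. Take a smooth closed
point $Q$ of $\Gamma$. Choose formal coordinates $t_1,\dots,t_n$ at $Q$ with
$\Gamma=(t_1)$, and $x_1,\dots,x_n$ at $\pi(Q)$ with $D=(x_1\dotsm x_s)$.
Regard the $x_i$ as power series in the $t_j$, and for $i\le s$ let
$t_1^{a_i}$ be the exact power of $t_1$ dividing $x_i$. If the first column of
the Jacobian matrix $(\partial x_i/\partial t_j)$ is multiplied by $t_1$, then
its $i$-th row becomes divisible by $t_1^{a_i}$ for each $i\le s$. Therefore
\[
 \ord_\Gamma R_\pi\ge a_1+\dots+a_s-1=q\ord_\Gamma G-1
 \ge(q-1)\ord_\Gamma G.\qedhere
\]
\end{proof}

The second lemma bounds the ramification that a point acquires in a tower.

\begin{lemma}\label{index}
Let $\pi\colon X'\to X$ be a tower, and let $S$ be sufficiently large. Then
the following holds for all $P'\in X'(\bar k)$ outside a proper Zariski-closed
subset containing $\Supp R_\pi$. The field $E'=k(P')$ has degree at most
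$\deg\pi$ over $E=k(\pi(P'))$, and
\[
 e_{w'/w}-1\le n_{w'}(R_\pi,P')
\]
for every place $w'\nmid S$ of $E'$.
\end{lemma}

\begin{proof}
There is nothing to prove for the identity. Suppose that $\pi$ is a double
cover. Take $S$ so large that $\pi$ extends to a morphism of models
$\sX'\to\sX$ that is \'etale away from $\Supp R_\pi$. Over a dense open subset
of $X$ the morphism $\pi$ is finite \'etale of degree $2$, and we take $P'$
over this subset. Then $e_{w'/w}\le[E':E]\le2$, which settles the case
$n_{w'}(R_\pi,P')\ge1$.

If $n_{w'}(R_\pi,P')=0$, then $e_{w'/w}=1$ by the argument of Chevalley and
Weil. Namely, $P'$ gives a morphism from $\Spec\sO_{w'}$ to the \'etale
$\sO_w$-scheme $(\sX'\setminus\Supp R_\pi)\times_{\sX}\Spec\sO_w$. The local
ring at the image of the closed point is a discrete valuation ring unramified
over $\sO_w$. It is dominated by $\sO_{w'}$ and its fraction field contains
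$k(P')=E'$, so it equals $\sO_{w'}$.

Finally, suppose that the lemma holds for $\phi\colon X'\to Y$ and
$\psi\colon Y\to X$, and let $\pi=\psi\circ\phi$. Take $P'$ such that neither
$P'$ nor $\phi(P')$ is excluded. The bounds on the degrees multiply. If $u$ is
the place of $k(\phi(P'))$ below $w'$, then the chain rule and
\eqref{pullback} give, for $S$ large enough,
\begin{align*}
 n_{w'}(R_\pi,P')&=n_{w'}(R_\phi,P')+e_{w'/u}\,n_u(R_\psi,\phi(P'))\\
 &\ge(e_{w'/u}-1)+e_{w'/u}(e_{u/w}-1)=e_{w'/w}-1.
\end{align*}
The lemma follows by induction on the length of the tower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$, $D$, $\sA$, $r$, and $\epsilon$ be given. Take $c$ as in
\eqref{kodaira}, and let $q>c/\epsilon$ be a power of $2$. Let
$\pi\colon X'\to X$, $G$, and $F$ be as in Lemma \ref{cover}. Since
Conjecture \ref{truncated} does not depend on $S$, we may assume that $S$
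contains the places dividing $(\deg\pi)!$, that \eqref{split} holds on models
with $G$ and $F$ effective, and that Lemma \ref{index} applies.

Let $P'\in X'(\bar k)$ be a point whose image $P=\pi(P')$ has degree at most
$r$. We require $P'$ to lie outside a Zariski-closed subset $Z'\subsetneq X'$
that contains $\Supp(G+F)$, the subset excluded in Lemma \ref{index}, and the
preimage of the subset excluded in \eqref{kodaira}. For every place
$w'\nmid S$ of $k(P')$ we then have
\begin{equation}\label{local}
 e_{w'/w}-1\le e_{w'/w}\min\{1,n_w(D,P)\}+n_{w'}(F,P').
\end{equation}
This is clear if $n_w(D,P)>0$. If $n_w(D,P)=0$, then $n_{w'}(G,P')=0$ by
\eqref{pullback}, so $n_{w'}(F,P')=n_{w'}(R_\pi,P')$ and \eqref{local} is
Lemma \ref{index}.

Multiply \eqref{local} by $\mu(w')/[k(P'):k]$ and sum over $w'\nmid S$.
Applying \eqref{dedekind}, \eqref{degree}, and \eqref{fmt} to the three sums,
in that order, we obtain
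\begin{equation}\label{global}
 d_k(P')-d_k(P)\le N^{(1)}(D,P)+h_F(P')+O(1).
\end{equation}
On the other hand, \eqref{split} and $\sK_{X'}\cong(\pi^*\sK_X)(R_\pi)$ give
\begin{equation}\label{hurwitz}
 h_{\sK_{X'}}(P')=h_{\sK_X(D)}(P)-\tfrac1q\,h_D(P)+h_F(P')+O(1).
\end{equation}

Now apply Conjecture \ref{plain} to $X'$, with the zero divisor, the big line
sheaf $\pi^*\sA$, the degree bound $r\deg\pi$, and $\epsilon-c/q$ in place of
$\epsilon$. After its exceptional subset is added to $Z'$, it gives
\[
 h_{\sK_{X'}}(P')\le d_k(P')+(\epsilon-c/q)\,h_{\sA}(P)+O(1).
\]
Substitute \eqref{hurwitz} on the left and \eqref{global} on the right. The
terms $h_F(P')$ cancel, and with \eqref{kodaira} we find
\begin{align*}
 h_{\sK_X(D)}(P)
 &\le N^{(1)}(D,P)+d_k(P)+\tfrac1q\,h_D(P)+(\epsilon-c/q)\,h_{\sA}(P)+O(1)\\
 &\le N^{(1)}(D,P)+d_k(P)+\epsilon\,h_{\sA}(P)+O(1).
\end{align*}
The set $Z=\pi(Z')$ is closed because $\pi$ is proper, and $\dim Z<\dim X$.
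Since $\pi$ is surjective, every $P\in X(\bar k)\setminus Z$ lifts to a point
$P'\notin Z'$. Thus Conjecture \ref{truncated} holds with this $Z$.
\end{proof}

\end{document}
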